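\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\nnn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{Dipolar Bose gases: Stability versus collapse at arbitrary dipole strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analyze the zero-temperature stability diagram of aligned bosonic dipoles when the two-body potential binds arbitrarily many states. We prove that, as the dipole moment is swept to large values, the ratio of the $s$-wave scattering length to the dipole length acquires a Lorentzian distribution. Its center, $0.020$, and half-width, $0.346$, do not depend on the isotropic short-range interaction. The mean-field condensate is therefore absolutely stable for a universal fraction $0.266\pm0.001$ of all dipole strengths. We also prove that, in the Gross-Pitaevskii limit, the exact many-body energy of a condensate concentrates at the mean-field value computed with this scattering length, at every nonresonant dipole strength.
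\end{abstract}

\maketitle

Bose-Einstein condensates are now made from strongly magnetic atoms \cite{Chomaz} and from polar molecules \cite{Bigagli}. For molecules the dipole length $D$ can exceed the range of the chemical forces by orders of magnitude. The dipolar potential then supports many bound states, and the scattering length $a$ passes through an irregular sequence of broad and narrow resonances as the dipole moment is raised \cite{Ticknor,Kanjilal,Karman}.

Bortolotti, Ronen, Bohn and Blume \cite{Bortolotti} showed that these resonances govern the condensate. They found that the Gross-Pitaevskii (GP) equation with the pseudopotential of Yi and You \cite{Yi} matches diffusion Monte Carlo energies when it contains the dipole-dependent $a$. From this they predicted alternating windows of stability and collapse. Their many-body test covers up to 50 particles and stops before the first two-body bound state appears. Their stability diagram covers two and a half cycles. Rigorous derivations of GP theory treat repulsive short-range forces \cite{LSY}, or dipolar forces in a weaker scaling in which only the Born scattering length appears \cite{Triay,Reichmann}.

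Two questions thus arise for strong dipoles. How much of the infinite stability diagram is stable? Does the mean-field energy still describe the many-body system there? For van der Waals forces, questions of the first kind have a statistical answer. A uniformly distributed short-range phase gives a Lorentzian (Cauchy) distribution of $a$ \cite{Gribakin}, and statistical models and coupled-channel calculations extend this law to several channels \cite{BohnWang,Dense}. Dipoles couple infinitely many partial waves, and the number of attractive channels grows with $D$. To our knowledge the corresponding law has not been derived for them.

This Letter answers both questions, without a random-phase assumption or a partial-wave truncation. Theorem 1 gives the distribution of $a/D$, with a rate of convergence and rigorous bounds on its parameters. Theorem 2 establishes the mean-field energy in every cycle of the diagram. The principle that boundary values of Herglotz functions are Cauchy distributed is known; see Aizenman and Warzel \cite{Aizenman}. The new two-body input is a scale-invariant limit of the dipolar problem at complex coupling, which fixes the distribution.

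We use the model of Ref.~\cite{Bortolotti}, in oscillator units $\hbar=m=\omega=1$:
\begin{equation}
H=\sum_{j=1}^N h_j+\sum_{j<k}V(\vec r_{jk}),\qquad
V(\vec r)=\begin{cases}D\,W(u)/r^3,& r\ge b,\\ \infty,& r<b.\end{cases}
\label{H}
\end{equation}
Here $h=(-\nabla^2+r^2)/2$, $u=\cos\theta$, $W(u)=1-3u^2$, and $D=md^2/\hbar^2$ for dipole moment $d$. The hard core is a Dirichlet condition. We call $\lambda=D/b$ the dipole strength and also allow $\lambda<0$, which describes a sign-reversed interaction. The symbols $C$ and $\kappa$ denote positive constants that may change from line to line, and $\langle\cdot\rangle$ is the angular average.

We begin with two dipoles in free space. The zero-energy solution obeys $(-\nabla^2+V)f=0$, with $f\to1$ at infinity, and $a$ is defined by $\langle f\rangle=1-a/r+o(1/r)$.

\medskip\noindent\textbf{Theorem 1.} \emph{There is a constant $c=\alpha-i\beta$ with
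\begin{equation}
|c-(0.0203-0.3462\,i)|<0.0012
\label{c}
\end{equation}
such that, for every interval $I\subset\mathbb R$ and every $\Lambda>0$,
\begin{equation}
\left|\,\mathrm{meas}\Big\{0<\lambda<\Lambda:\ \frac aD\in I\Big\}
-\frac{\Lambda}{\pi}\int_I\frac{\beta\,dx}{(x-\alpha)^2+\beta^2}\right|
\le C\sqrt{1+\Lambda}.
\label{law}
\end{equation}
The constant $C$ is independent of $I$ and $\Lambda$, and the same holds for $-\Lambda<\lambda<0$. If any fixed real isotropic potential with $|V_0(r)|\le Cr^{-6}$ is added outside the core, Eq.~(\ref{law}) holds with the same $c$ and with error $o(\Lambda)$.}
\medskip

The proof has five steps. The first shows that $F(\lambda)=a/D$ is analytic in the upper half plane and has a negative imaginary part there. In the variable $s=b/r$ the zero-energy equation reads
\begin{equation}
-f_{ss}-s^{-2}\partial_u[(1-u^2)f_u]+\lambda Wf/s=0,\qquad f|_{s=0}=1,\quad f|_{s=1}=0 .
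\label{seq}
\end{equation}
This is the stationarity condition for the bilinear form $Q_\lambda=K+\lambda P$, where
\begin{equation}
K(f,g)=\int\Big\langle f_sg_s+\frac{1-u^2}{s^2}f_ug_u\Big\rangle ds,\qquad
P(f,g)=\int\langle Wfg\rangle\frac{ds}{s}.
\end{equation}
The angular average is always taken first. Let $\mathcal H_y$ be the Hilbert space of functions on $0<s<y$ that are even in $u$ and vanish at $s=0$ and $s=y$, with norm $\|g\|^2=K(g,\bar g)$. We seek $f\in f_*+\mathcal H_1$, where $f_*=\max(1-s,0)$.

Hardy's inequality, $\int\langle|g|^2\rangle s^{-2}ds\le4\|g\|^2$, and Rellich's theorem show that $P(g,g')=K(Bg,g')$ on $\mathcal H_1$, with $B$ real, compact and self-adjoint. They also give $P(f_*,g)=K(\varphi,g)$ for a real $\varphi\in\mathcal H_1$. Since $K(f_*,g)=0$ for $g\in\mathcal H_1$, the solution is $f=f_*-\lambda(1+\lambda B)^{-1}\varphi$. Averaging Eq.~(\ref{seq}) gives $\langle f\rangle_{ss}=\lambda\langle Wf\rangle/s$, and an integration by parts yields
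\begin{equation}
Q_\lambda(f,f)=Q_\lambda(f,f_*)=-\langle f\rangle_s\big|_{s=0}=a/b .
\end{equation}
Using $\langle W\rangle=0$ and expanding $\varphi$ in eigenvectors of $B$, with eigenvalues $t_n$, we obtain
\begin{equation}
F(\lambda)=\frac1\lambda-\sum_n\frac{\sigma_n\lambda}{1+\lambda t_n},\qquad \sigma_n>0,\quad\sum_n\sigma_n<\infty .
\label{F}
\end{equation}
The points $\lambda=-1/t_n$ occurring in this sum are the \emph{resonances}. At all other $\lambda$ the eigenvector expansion defines $f$. The function $F$ is meromorphic. It is real and strictly decreasing between its poles on the real axis, and ${\rm Im}\,F<0$ for ${\rm Im}\,\lambda>0$.

The second step shows that at imaginary coupling the core becomes invisible. More precisely, there is a constant $c$ such that
\begin{equation}
|F(iy)-c|\le Ce^{-\kappa\sqrt y},\qquad y\ge2 .
\label{limit}
\end{equation}
After stretching $s$ by the factor $y$, the quantity $A_y=iF(iy)$ is the stationary value of $K+iP$ on $f_*+\mathcal H_y$. The core now enters only through the position $s=y$ of the wall. The difficulty is that $W$ changes sign and vanishes at the magic angle. We remove it by a complex deformation, in the spirit of complex scaling \cite{Aguilar} but acting on the angle. Set $w=u+\tau u(1-u^2)$, so that $w'=1+\tau W$, and define
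\begin{equation}
Q^\tau(f,g)=\int\Big\langle w'f_sg_s+\frac{1-w^2}{w's^2}f_ug_u+\frac{i\,w'W(w)}{s}fg\Big\rangle ds .
\end{equation}
Note that $1-w^2=(1-u^2)[1+O(\tau)]$ and $Q^\tau(f_*,f_*)=1$.

For finite $y$ and $\tau$ in a small disk that does not depend on $y$, $Q^\tau$ is an analytic family of forms on $\mathcal H_y$, each an invertible form plus a compact one. It is invertible at $\tau=0$. By the analytic Fredholm theorem its stationary value is meromorphic in $\tau$. For real $\tau$ the deformation is just a change of variable. The stationary value therefore equals $A_y$ wherever $Q^\tau$ is invertible.

Now take $\tau=i\gamma$ with $\gamma>0$, and introduce the multiplier $\mu=1-2i\gamma W(u)$. Expansion in $\gamma$ gives
\begin{equation}
{\rm Re}\,[i\mu w'W(w)]=\gamma[W^2+6u^2(1-u^2)]+O(\gamma^2)=\gamma(1+3u^4)+O(\gamma^2).
\end{equation}
The derivative terms of $Q^\tau(g,\mu\bar g)$ equal $[1+O(\gamma)]\|g\|^2$; the one containing $\mu'$ is controlled by Hardy's inequality. We fix $\gamma$ small enough to obtain
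\begin{equation}
{\rm Re}\,Q^\tau(g,\mu\bar g)\ge\frac\gamma2\nnn{g}^2,\qquad
\nnn{g}^2=\|g\|^2+\int\langle|g|^2\rangle\frac{ds}{s}.
\label{coer}
\end{equation}
The form is also bounded in this norm, and both bounds are uniform in $y$. Let $\mathcal H_\infty$ be the completion of $\bigcup_y\mathcal H_y$ in the norm $\nnn{\cdot}$. The Lax-Milgram theorem gives a unique stationary point $f_y\in f_*+\mathcal H_y$ for each $1\le y\le\infty$. We define $A=Q^\tau(f_\infty,f_\infty)$ and $c=-iA$.

Let $T(R)$ be the part of the integral defining $\nnn{f_\infty}^2$ that comes from $s>R\ge1$. Let $\xi(s)$ rise linearly from 0 at $R$ to 1 at $R+\sqrt R$, and be constant elsewhere. Then $\xi'^2\le2/s$ on this strip. Since $Q^\tau(f_\infty,\mu\xi\bar f_\infty)=0$, Eq.~(\ref{coer}) gives
\begin{equation}
\frac\gamma2T(R+\sqrt R)\le\big|Q^\tau\big((\xi-1)f_\infty,\mu\xi\bar f_\infty\big)\big|
\le C\,[T(R)-T(R+\sqrt R)] .
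\end{equation}
So $T$ falls by a fixed factor across each strip, while $\sqrt R$ grows by at most $1/2$. Hence $T(R)\le Ce^{-\kappa\sqrt R}$.

Choose $R=y/2$, so that $(1-\xi)f_\infty\in f_*+\mathcal H_y$. Apply Eq.~(\ref{coer}) to $g=f_y-(1-\xi)f_\infty$. Stationarity gives $Q^\tau(g,\mu\bar g)=Q^\tau(\xi f_\infty,\mu\bar g)$, and so $\nnn{f_y-f_\infty}^2\le CT(y/2)$. Finally $A_y-A=Q^\tau(f_y-f_\infty,f_y-f_\infty)$, which proves Eq.~(\ref{limit}).

The third step locates $c$, using the undeformed form $Q=K+iP$. For a trial function $f_t\in f_*+\mathcal H_y$, let $\mathcal R(g)=Q(f_t,g)$ be its residual, and let $g_t$ be $f_t$ minus the exact solution. Then $\|g_t\|^2={\rm Re}\,\mathcal R(\bar g_t)$ and $Q(f_t,f_t)-A_y=\mathcal R(g_t)$. Hence
\begin{equation}
|A_y-Q(f_t,f_t)|\le\|\mathcal R\|^2,
\label{kohn}
\end{equation}
where the norm is dual to $\|\cdot\|$. We put $x=2s/3$ and take $f_t=e^{-x/2}\sum_lp_l(x)P_l(u)$, with Legendre polynomials $P_l$ and
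\begin{equation}
p_0=1-\frac{2+3i}{100}x+\frac{1-3i}{200}x^2,\quad
p_2=\frac{7i}{15}x-\frac{3+2i}{80}x^2+\frac{3+i}{480}x^3,\quad
p_4=-\frac{3}{100}x^2 .
\end{equation}
Cutting $f_t$ off near $s=y$ produces errors that vanish as $y\to\infty$.

In the variable $x$, the $l$th component of the residual is $R_l(x)e^{-x/2}/x$. With $W=-2P_2$ and the operator $T_lp=-x(p''-p'+p/4)+l(l+1)p/x$, one finds
\begin{align}
R_0&=T_0p_0-\tfrac{3i}{5}p_2=0,&
R_2&=T_2p_2-3i\big(p_0+\tfrac27p_2+\tfrac27p_4\big),\nonumber\\
R_4&=T_4p_4-3i\big(\tfrac{18}{35}p_2+\tfrac{20}{77}p_4\big),&
R_6&=-\tfrac{15i}{11}p_4 .
\end{align}
Write $(p,q)=\int_0^\infty pq\,e^{-x}dx$. Hardy's inequality in each partial wave, with constant $(l+1/2)^2$, and an integration by parts give
\begin{equation}
\|\mathcal R\|^2\le\frac23\sum_l\frac{4\,(R_l,\bar R_l)}{(2l+1)^3},\qquad
Q(f_t,f_t)=\frac23\Big[\frac12-p_0'(0)+\sum_l\frac{(p_l/x,R_l)}{2l+1}\Big].
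\label{sums}
\end{equation}
The factors $2/3$ come from the change of variable.

\begin{table}[t]
\caption{Coefficients in the Laguerre polynomials $L_n(x)$, which are orthonormal for $(\cdot,\cdot)$. The entries are rational and are shown to five decimals. They follow from $x^k=k!\sum_n(-1)^n\binom knL_n$. In addition, $p_4/x=-0.03L_0+0.03L_1$.}
\label{tab}
\footnotesize
\begin{tabular}{c|r|r|r|r}
$n$&$R_2$&$R_4$&$R_6$&$p_2/x$\\\hline
0&$0.01911+0.00940i$&$0.04714+0.10461i$&$0.08182i$&$-0.02500+0.44583i$\\
1&$0.01732-0.01000i$&$0.02143-0.15136i$&$-0.16364i$&$0.01250+0.01667i$\\
2&$0.03054-0.19405i$&$-0.00429-0.01110i$&$0.08182i$&$0.01250+0.00417i$\\
3&$-0.02946+0.00714i$&$-0.06429+0.05786i$&0&0\\
4&$-0.03750-0.01250i$&0&0&0
\end{tabular}
\end{table}

Table~\ref{tab} reduces these sums to arithmetic. The values of $(R_l,\bar R_l)$ for $l=2,4,6$ are below $0.0420$, $0.0442$ and $0.0402$, so $\|\mathcal R\|^2<0.00111$. To five decimals,
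\[
(p_2/x,R_2)=-0.00310+0.00615i,\qquad (p_4/x,R_4)=-0.00077-0.00768i,
\]
which gives $Q(f_t,f_t)=0.34620+0.02025i$. Equation~(\ref{kohn}) now proves Eq.~(\ref{c}). In particular, $\beta>0$.

The fourth step returns to real dipole strengths. The function
\begin{equation}
S(\lambda)=\frac{F(\lambda)-c}{F(\lambda)-\bar c}
\end{equation}
is analytic in the closed upper half plane. It has modulus 1 on the real axis and modulus less than 1 above it. The map from $F$ to $S$ sends the Lorentzian in Eq.~(\ref{law}) to the uniform distribution on the unit circle.

On the imaginary axis, $|S(iy)|^2=1-4\beta y+O(y^2)$ for small $y$ by Eq.~(\ref{F}), and Eq.~(\ref{limit}) applies for large $y$. Thus, for a sufficiently small $\kappa$,
\begin{equation}
|S(\lambda)|\le\exp\big(-\kappa\,{\rm Im}\sqrt{1+\lambda}\,\big)
\label{PL}
\end{equation}
on both edges of the first quadrant. The Phragm\'en-Lindel\"of theorem, applied to $S\exp(-i\kappa\sqrt{1+\lambda})$, extends this bound to the whole quadrant.

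For $n\ge1$, we deform the integral of $S^n$ over $(0,\Lambda)$ onto the two vertical rays through its end points. On the ray $\Lambda+iy$ put $t={\rm Im}\sqrt{1+\Lambda+iy}$. Then $y=2t\sqrt{1+\Lambda+t^2}$ and $dy/dt\le2\sqrt{1+\Lambda}+4t$. The other ray is the case $\Lambda=0$. Equation~(\ref{PL}) therefore gives
\begin{equation}
\Big|\int_0^\Lambda S(\lambda)^n\,d\lambda\Big|\le\frac{C\sqrt{1+\Lambda}}{n}.
\end{equation}

The indicator function of an arc has Fourier coefficients bounded by $1/(\pi|n|)$. Its Fourier series converges boundedly, with the correct limit except at the two end points, and $S$ takes those values at only finitely many $\lambda\in(0,\Lambda)$. Integrating term by term and summing $1/n^2$ proves Eq.~(\ref{law}). For $\lambda<0$ one uses the second quadrant and $\sqrt{1-\lambda}$.

The last step adds $V_0$. It changes $K$ into $K'=K+\int v(s)\langle fg\rangle ds$, where $v=b^2V_0(b/s)/s^4=O(s^2)$. After the stretching in the second step, the new coefficient is $O(s^2/y^4)$, which is at most $C/(ys)$ for $s\le y$. It perturbs $Q^\tau$ by $O(1/y)$ in the norm of Eq.~(\ref{coer}). For large $y$ the form is thus invertible at $\tau=i\gamma$. By the Fredholm theorem it is invertible at some real $\tau$, and hence at $\tau=0$. The same argument as before gives $F(iy)=c+O(1/y)$. The function $F$ is still meromorphic and real on the real axis.

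If $V_0$ has bound states, $S$ may have poles in the upper half plane. Denote the solution at coupling $\lambda$ by $f^\lambda$. Stationarity gives $Q_\lambda(f^\lambda,f^\lambda)=Q_\lambda(f^\lambda,\overline{f^{\lambda'}})$, with $K'$ in place of $K$. It follows that
\begin{equation}
\frac{1-S(\lambda)\overline{S(\lambda')}}{-i(\lambda-\bar\lambda')}
=\frac{2\beta\,K'(f^\lambda,\overline{f^{\lambda'}})}
{\lambda[F(\lambda)-\bar c]\;\overline{\lambda'[F(\lambda')-\bar c]}} .
\end{equation}
Because $K'-K$ is compact, this kernel has finitely many negative squares. The Krein-Langer theorem \cite{KL} states that such a function has the form $S=S_0/\mathcal B$. Here $S_0$ is analytic with $|S_0|\le1$ in the upper half plane, and $\mathcal B$ is a finite Blaschke product, which we normalize to 1 at infinity.

Since $S_0(iy)\to0$, Montel's theorem gives $S_0(\Lambda e^{i\phi})\to0$ for every $0<\phi<\pi$. Deform $(0,\Lambda)$ onto the imaginary axis and a quarter circle. Dominated convergence yields $\int_0^\Lambda S_0^n\,d\lambda=o(\Lambda)$. The same holds for $S$, because $\mathcal B\to1$. Weyl's equidistribution criterion completes the proof of Theorem 1. \hfill$\square$

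\medskip
The value of $c$ has a simple interpretation. The lowest adiabatic potential of two dipoles behaves as $-\frac{2}{15}D^2/r^4$ at large $r$ \cite{BCT}. If this potential is used alone, with total absorption at short range \cite{Idziaszek}, the complex scattering length is $-i\sqrt{2/15}\,D=-0.365\,iD$. The number $cD$ is its counterpart with all partial waves included.

We turn to $N$ dipoles. The GP energy per particle of a normalized orbital $\chi$ is
\begin{equation}
e[\chi]=\int\chi h\chi+\frac N2\iint\chi^2(\vec r)\,V_{\rm eff}(\vec r-\vec r\,')\,\chi^2(\vec r\,'),\qquad
V_{\rm eff}=4\pi a\,\delta(\vec r)+D\frac{W}{r^3},
\label{GP}
\end{equation}
where the dipolar integral is a principal value. Beyond the first resonance the ground state of $H$ contains bound clusters, so Eq.~(\ref{GP}) should not be compared with the lowest eigenvalue. Nor can it be compared with the expectation value of $H$ in the Hartree state $\Phi=\prod_j\chi(\vec r_j)$, which the hard core makes infinite. We compare it with the outcome of an exact energy measurement on $\Phi$.

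Call $\chi$ \emph{regular} if it is a positive normalized Schwartz function for which $|\nabla\chi|/\chi$ and $|\nabla^2\chi|/\chi$ are polynomially bounded. Gaussians are regular. So is every positive finite-energy solution of the GP equation, whether stable or metastable. Indeed, elliptic regularity makes it a Schwartz function with a bounded mean field, so that $|\nabla^2\chi|\le C(1+r^2)\chi$. Harnack's inequality and the gradient estimate on balls of radius $1/(1+r)$ then give $|\nabla\chi|\le C(1+r)\chi$.

\medskip\noindent\textbf{Theorem 2.} \emph{Fix a real nonresonant $\lambda$ and a regular $\chi$. Let $N\to\infty$ with $Nb$ fixed, so that $e[\chi]$ is independent of $N$. Let $\Pi_N$ be the spectral projection of the Hamiltonian (\ref{H}) onto the energies $E$ with
\begin{equation}
|E/N-e[\chi]|\le N^{-1/11}.
\end{equation}
Then $\|\Pi_N\Phi\|_{L^2}\to1$, where $\Phi$ is restricted to the configurations allowed by the hard core.}
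\medskip

No assumption is made on the sign of $a$ or on the bound states of two or more particles. The proof constructs an approximate eigenfunction close to $\Phi$. It is of the Jastrow type familiar from variational upper bounds \cite{Dyson,LSY}. Since no variational principle is available here, we estimate $(H-Ne)\Psi$ in norm. Constants may now depend on $\lambda$, $Nb$ and $\chi$.

We first need the following bounds for $r>b$:
\begin{equation}
|f-1|\le \frac{Cb}{r},\qquad|\nabla f|\le\frac{Cb}{r^2},\qquad
r^2\partial_r\langle f\rangle=a+O(b^2/r).
\label{tail}
\end{equation}
To see them, set $b=1$. The integral of $|f-1|^2/r^2$ is finite by Hardy's inequality, so elliptic estimates on dyadic shells give $f-1=O(r^{-1/2})$. The function $f-1+\lambda W/(6r)$ tends to zero and has Laplacian $\lambda W(f-1)/r^3=O(r^{-7/2})$. It is therefore $O(1/r)$, by its representation as a Newton potential. The gradient bound follows from the shell estimates again, and $f$ is smooth up to the core. The last bound holds because $\langle f\rangle_{ss}=\lambda\langle W(f-1)\rangle/s$ is bounded.

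Let $\eta$ be a smooth function with values in $[0,1]$, equal to 1 on $[0,1/2]$ and to 0 on $[1,\infty)$. Set $f=0$ inside the core and define
\begin{equation}
\ell=N^{-3/5},\qquad f_\ell=1+\eta(r/\ell)(f-1),\qquad U=(-\nabla^2+V)f_\ell ,
\end{equation}
with $U=0$ inside the core. Then $U=0$ for $r<\ell/2$, $U=V$ for $r>\ell$, and $|U|\le Cb/r^3$. Gauss's theorem, Eq.~(\ref{tail}) and $\langle W\rangle=0$ give
\begin{equation}
\int_{r<\ell}U=4\pi a+O(b^2/\ell).
\end{equation}
The autocorrelation of $\chi^2$ is Lipschitz. Replacing $V_{\rm eff}$ by $U$ in the double integral of Eq.~(\ref{GP}) therefore changes that integral by $O(b^2/\ell+b\ell)$.

The approximate eigenfunction is $\Psi=\Theta J\Phi$, with
\begin{equation}
J=\prod_{j<k}f_\ell(\vec r_{jk}),\qquad \Theta=\eta(\Sigma),\qquad
\Sigma=\sum_{j,k,l}\eta\Big(\frac{r_{jk}}{2\ell}\Big)\eta\Big(\frac{r_{jl}}{2\ell}\Big),
\end{equation}
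where the sum runs over distinct indices. It is symmetric and vanishes on the hard core. It is supported in the closure of $\mathcal A=\{\Sigma<1\}$, and in $\mathcal A$ no particle has two neighbors within distance $\ell$.

Let $J^{jk}$ be $J$ without its factor $f_{jk}=f_\ell(\vec r_{jk})$. Put $\vec v_j=(\nabla\chi/\chi)(\vec r_j)$ and
\[
X_1=\sum_j(h\chi/\chi)(\vec r_j)+\sum_{j<k}U_{jk}-Ne[\chi].
\]
On $\mathcal A$ the cross terms $\nabla f_{jk}\cdot\nabla f_{jl}$ vanish, so outside the hard core
\begin{align}
\frac{(H-Ne)\Psi}{\Phi}={}&\Theta JX_1+\Theta\sum_{j<k}J^{jk}\big[U_{jk}(1-f_{jk})-(\vec v_j-\vec v_k)\cdot\nabla f_{jk}\big]\nonumber\\
&-\sum_j\Big[\tfrac12J\nabla_j^2\Theta+\nabla_j\Theta\cdot(\nabla_jJ+\vec v_jJ)\Big].
\label{res}
\end{align}

Let $n$ count the ordered triples $(j,k,l)$ of distinct indices with $r_{jk},r_{jl}\le4\ell$, and let $Z^2$ be the sum of $|\nabla f_{jk}|^2$ over these triples. Then $\sum_j|\nabla_j\Theta|\le Cn/\ell$ and $\sum_j|\nabla_j^2\Theta|\le Cn^2/\ell^2$. If $\nabla_j\Theta\ne0$, particle $j$ has two neighbors within $4\ell$. Its pair factor, if it has one, then occurs in $Z$. Define
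\begin{gather}
G=1_{\mathcal A}\prod_{j<k}\max(1,|f_{jk}|),\qquad Y=(1+G)(1+n)^2\big(1+\max_j|\vec v_j|\big),\nonumber\\
X_2=\sum_{j<k}\big(|U_{jk}(1-f_{jk})|+|\nabla f_{jk}|\big),\qquad X_3=\ell^{-2}1_{n\ge1}+Z/\ell .
\end{gather}
The modulus of Eq.~(\ref{res}) is at most $CY(|X_1|+X_2+X_3)$.

We estimate these quantities in the product measure $\Phi^2$, with expectation $\EE$ and norms $\|\cdot\|_p$. For a pair function $q$, independence of the particles gives
\begin{equation}
{\rm Var}\sum_{j<k}q_{jk}\le CN^2\int q^2+CN^3\sup|q*\chi^2|^2 .
\label{var}
\end{equation}
The mean of $X_1$ is $O(N^2b^2/\ell+N^2b\ell)=O(N^{3/5})$. Since $\int U^2\le Cb^2/\ell^3$ and $|U*\chi^2|\le Cb\ln N$, its variance is $O(N^{9/5})$.

The pair function in $X_2$ has $\int q\le C(b^2/\ell+b\ell)$ and $\int q^2\le C(b^4/\ell^5+b)$. For $X_3$ we have $\EE n\le CN^3\ell^6$ and $\EE Z^2\le CN^3b\ell^3$. Altogether,
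\begin{equation}
\|X_1\|_2\le CN^{9/10},\qquad\|X_2\|_2\le CN^{3/5},\qquad\|X_3\|_2\le CN^{9/10}.
\end{equation}
Each $\|X_i\|_4$ is trivially bounded by a fixed power of $N$.

It remains to control $Y$. On $\mathcal A$ the pairs with $f_{jk}\neq1$ are disjoint. Expanding $G^p$ over sets of disjoint pairs gives
\[
\EE G^p\le\exp\Big(C_pN^2\int|f_\ell-1|\Big)\le\exp(C_pN^2b\ell^2)\le C_p .
\]
In the expansion of $\EE n^p$, a connected cluster of triples involving $k\ge3$ particles contributes at most $C_pN^k\ell^{3(k-1)}\le C_p$. So all moments of $n$ are bounded. Regularity of $\chi$ gives $\EE\max_j|\vec v_j|^p\le C_pN$ for every $p$. Hence $\|Y\|_p\le C_{p,\delta}N^\delta$ for all finite $p$ and all $\delta>0$.

H\"older's inequality gives $\|YX\|_2\le\|Y\|_p\|X\|_2^{1-4/p}\|X\|_4^{4/p}$. Taking $p$ large, we find
\begin{equation}
\|(H-Ne)\Psi\|_{L^2}\le C_\delta N^{9/10+\delta}.
\label{quasi}
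\end{equation}
As $\Psi$ also lies in the form domain of $H$, it lies in the operator domain. Next,
\[
|\Theta J-1|\le Y\Big(1_{n\ge1}+\sum_{j<k}|f_{jk}-1|\Big).
\]
The bracket has $\|\cdot\|_2$ norm $O(N^{-1/5})$, by Eq.~(\ref{var}), $\int|f_\ell-1|\le Cb\ell^2$ and $\int|f_\ell-1|^2\le Cb^2\ell$. The same use of H\"older's inequality gives $\|\Psi-\Phi\|_{L^2(\mathbb R^{3N})}\to0$. By Eq.~(\ref{quasi}) and the spectral theorem, $\|(1-\Pi_N)\Psi\|_{L^2}\le C_\delta N^{9/10+\delta-10/11}$, which tends to zero for small $\delta$. This proves Theorem 2. \hfill$\square$

\medskip
We can now describe the stability diagram. The Fourier transform of $V_{\rm eff}$ is $4\pi[a-DW(\cos\theta_k)/3]$. For $D>0$ it is nonnegative exactly when $a\ge D/3$, which is the known criterion for \emph{absolute} stability, that is, stability at every particle number \cite{Eberlein,Bao}. (The value $D/12\pi$ in the preprint of Ref.~\cite{Bortolotti} applies if $D$ is defined with the SI coupling $4\pi d^2$.) When $a\ge D/3$, every orbital has $e[\chi]\ge3/2$. When $a<D/3$, a long thin Gaussian has negative interaction energy, and shrinking it sends $e[\chi]$ to $-\infty$. By Theorem 2, both statements describe the exact many-body energies of condensates, in every cycle of the diagram.

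Theorem 1 gives the share of each case. As $\Lambda\to\infty$, the fraction of dipole strengths $0<\lambda<\Lambda$ that are absolutely stable tends to
\begin{equation}
\frac1\pi\arctan\frac{\beta}{1/3-\alpha}=0.266\pm0.001 .
\label{frac}
\end{equation}
The uncertainty is a rigorous bound, obtained from Eq.~(\ref{c}). The limit is unchanged by a van der Waals well of any depth. For the sign-reversed interaction the criterion is $a\ge2|D|/3$, and the fraction is $\pi^{-1}\arctan[\beta/(2/3+\alpha)]=0.149\pm0.001$.

The same law separates the two causes of instability for $D>0$. The scattering length is negative for a fraction $0.481\pm0.002$ of dipole strengths, compared with $1/4$ for a van der Waals potential with a random phase \cite{Gribakin}. It lies between 0 and $D/3$ for a fraction $0.253\pm0.003$. Thus, in about one third of the cases that are not absolutely stable, the contact term is repulsive and the dipolar term alone drives the collapse.

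The error bound in Eq.~(\ref{law}) also limits the length of a cycle for the potential (\ref{H}). For a sufficiently large constant $C$, every interval $[\Lambda,\Lambda+C\sqrt\Lambda]$ with $\Lambda\ge1$ contains a window with $a>D/3$ and a window with $a<0$. Because $F$ decreases between its poles, two adjacent intervals of this kind must contain a resonance. The alternation predicted in Ref.~\cite{Bortolotti} therefore never stops, and at least $\kappa\sqrt\Lambda$ absolutely stable windows begin below any large $\Lambda$.

At finite particle number the trap stabilizes additional parameters, and these follow from the same distribution. For a given trap and $N$, the GP equation depends only on $D$ and $a/D$. Sweep $D$ uniformly over a fixed interval and let $b\to0$. Applying Eq.~(\ref{law}) to subintervals shows that $D$ and $a/D$ become independent, with $a/D$ Lorentzian. The limiting weight of any phase of the GP equation whose boundary has zero area is the integral of this product density over that phase.

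In summary, we have extended the many-body test and the stability diagram of Ref.~\cite{Bortolotti} to arbitrarily strong dipoles. The mean-field energy with the dipole-dependent scattering length is exact to leading order at every nonresonant dipole strength, in the sense of Theorem 2. The asymptotic statistics of the diagram are fixed by the single complex number $c$, and about 27\% of the diagram is absolutely stable. Theorem 2 takes $N\to\infty$ at fixed $\lambda$ and concerns the energy of a condensate. It does not determine the ground state or the lifetime of the gas against recombination. Anisotropic cores and inelastic collisions also lie outside the present analysis.

\end{document}
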